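# Global smooth solutions of the one-dimensional Navier–Stokes–Korteweg equations, and non-rupture of viscous sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the periodic one-dimensional Navier–Stokes–Korteweg equations with viscosity $\nu\rho^\alpha$ and capillarity $\sigma\rho^\beta$. For $0\le\alpha\le1$ and $\beta>2\alpha-3$, we prove that smooth data of any size with positive density generate a global smooth solution without vacuum. The case $(\alpha,\beta)=(1,0)$ proves the conjecture that a viscous liquid sheet with inertia and surface tension cannot rupture in finite time. The theorem also covers the viscous shallow-water equations with surface tension, and the Korteweg model with constant coefficients, for which the Bresch–Desjardins entropy is not dissipated.

## 1. Introduction

On $\mathbb R/L\mathbb Z$ consider
$$
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
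&(\rho u)_t+(\rho u^2)_x+P(\rho)_x=(\mu(\rho)u_x)_x+\rho\big(\kappa(\rho)\rho_{xx}+\tfrac12\kappa'(\rho)\rho_x^2\big)_x,
\end{aligned}\tag{1.1}
$$
where $\mu=\nu\rho^\alpha$, $\kappa=\sigma\rho^\beta$ and $\nu,\sigma>0$. We assume that
$$
P\in C^\infty(0,\infty),\qquad \inf P>-\infty,\qquad \sup_{(0,1]}|P'|<\infty. \tag{1.2}
$$
This allows $P=0$, $P=\rho^\gamma$ with $\gamma\ge1$, and non-monotone pressures.

**Theorem 1.** *Let $0\le\alpha\le1$, $\beta>2\alpha-3$ and $\nu,\sigma>0$, and assume (1.2). For all smooth periodic data $(\rho_0,u_0)$ with $\rho_0>0$, system (1.1) has a unique smooth solution on $0\le t<\infty$ with $\rho>0$ everywhere.*

For $\alpha=1$, $\beta=0$ and $P=0$, system (1.1) describes a free viscous sheet of thickness $h=\rho$:
$$
h_t+(hu)_x=0,\qquad u_t+uu_x=\sigma h_{xxx}+\frac{\nu}{h}(hu_x)_x. \tag{1.3}
$$

**Corollary 2.** *For smooth periodic data with $h_0>0$, the solution of (1.3) is global and smooth, and $\inf_{x,\,t\ge0}h(x,t)>0$. Moreover, $h$ converges uniformly to its mean as $t\to\infty$.*

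By uniqueness and reflection, both statements also hold on an interval with $u=\rho_x=0$ at the endpoints, provided the even extension of $\rho_0$ and the odd extension of $u_0$ are smooth.

### Previous results

Without capillarity, absence of vacuum was proved by Mellet and Vasseur [16] for $\alpha<\frac12$ and by Haspot [13] for $\frac12<\alpha\le1$.

With capillarity, the main tool is the Bresch–Desjardins (BD) entropy [3, 4]. Germain and LeFloch [12] showed that its capillary dissipation is nonnegative exactly when
$$
2\alpha-4\le\beta\le2\alpha-1. \tag{1.4}
$$
Global strong solutions for large data are known in the following situations.

* Condition (1.4) holds, and either $\alpha\le\frac12$ or $\beta\le-2$. See Germain–LeFloch [12], Chen–Chai–Dong–Zhao [8] and, for this full range, Pescatore [17].
* The exponents lie on the line $\beta=2\alpha-3$, with further restrictions on the parameters. See Charve–Haspot [7] and Burtea–Haspot [5, 6].
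* A friction term is added, (1.4) holds, and $\alpha\le\max\{\frac23,-\beta-1\}$. This is a recent result of Pescatore [18].

For $\alpha>\frac12$ and $2\alpha-3\le\beta<2\alpha-1$, Antonelli, Bresch and Spirito [1] constructed global weak solutions, which may contain vacuum.

For the sheet, Kitavtsev, Laurençot and Niethammer [14] obtained positive global weak solutions after adding a singular repulsive intermolecular pressure. Non-rupture for (1.3) itself is a conjecture from the physical literature; see [9, 11]. Fontelos, Kitavtsev and Taranets [11] proved it for $\sigma=0$. For $\sigma>0$ they studied the decay of nonnegative solutions and gave a non-rupture argument which they describe as formal. That argument replaces the equation near a rupture point by an approximate one.

### What is new

To our knowledge, Theorem 1 is new in both of the following regions.

1. The region $\frac12<\alpha\le1$, $\beta>2\alpha-3$. It contains the sheet equations and the viscous shallow-water equations with surface tension.
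2. The region $0\le\alpha\le1$, $\beta>2\alpha-1$, where (1.4) fails. It contains the constant-coefficient model $\alpha=\beta=0$.

We make no claim for $\alpha>1$ or for $\beta\le2\alpha-3$.

### Method

We start from the idea of [14]. The energy and the BD entropy bound a gradient of the height, and a gradient bound together with an integral bound on a negative power of the height gives positivity. In [14] the negative power comes from the repulsive potential. Here we have only conservation of length, $\int dy/\rho=L$, in the mass coordinate $y$. To use it, we must show that $\rho$ is almost Lipschitz in $y$.

We do this by replacing the square of the effective velocity in the BD entropy with the power
$$
p=1+\frac{2}{\beta+3-2\alpha}.
$$
At this exponent the leading indefinite term in the entropy production is an exact derivative. The remaining dissipation controls a weighted supremum norm, which in turn controls all higher moments.

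We also borrow the use of high moments of the effective velocity from [13], and integration-by-parts identities in the style of Bernis [2]. The two effective velocities of Section 3 are a variable-coefficient version of those used on the line $\beta=2\alpha-3$ in [5, 6].

## 2. Preliminaries

### 2.1. The equations in the mass coordinate

Set
$$
\delta=\beta+3-2\alpha>0,\qquad b=\frac\delta2,\qquad p=1+\frac2\delta,\qquad\text{so that}\quad b(p+1)=1+\delta .
$$
Since $\delta\ne0$, we can rescale $\rho,x,t$ so that $\nu=\sigma=1$ and the total mass is $1$. We may also assume that the total momentum is zero and that $P(0+)=0$.

Pass to the Lagrangian mass coordinate $y\in\mathbb T=\mathbb R/\mathbb Z$, in which $\partial_x=\rho\partial_y$. Define
$$
D=\rho^\alpha\partial_y,\qquad q=D\log\rho,\qquad \epsilon=\rho^\delta,\qquad \omega=\rho^{1-\alpha}\epsilon,\qquad dm=\omega\,dy .
$$
Note that $\epsilon$ is a function, which is small where the density is small. Norms and integrals are taken with respect to $dy$ unless another measure is shown.

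The capillary force in (1.1) is the $x$-derivative of $\rho(\kappa\rho_x)_x-\frac12(\kappa+\rho\kappa')\rho_x^2$. Since $\rho_x=\rho^{2-\alpha}q$, this stress equals $\rho\epsilon K$, where
$$
K=Dq+bq^2 .
$$
The equations become
$$
\rho_t=-\rho^2u_y,\qquad q_t=-\partial_y(\rho Du),\qquad u_t=\partial_y(\rho Du+\rho\epsilon K-P). \tag{2.1}
$$
The BD velocity $W=u+q$ therefore satisfies
$$
W_t=\partial_y(\rho\epsilon K-P). \tag{2.2}
$$
We will use conservation of length,
$$
\int\frac{dy}{\rho}=L, \tag{2.3}
$$
and the integration-by-parts formula
$$
\int D\Phi\,dm=-(1+\delta)\int q\,\Phi\,dm. \tag{2.4}
$$

### 2.2. Parabolic structure and energy

Let $\theta=\int_1^\rho s^{\alpha-1}ds$, so that $\theta_y=q$. Let $\phi$ be a periodic function with $\phi_y=u$ and $\phi_t=\rho Du+\rho\epsilon K-P$. Then $U=(\phi,\theta)$ solves
$$
U_t=AU_{yy}+\mathbf f,\qquad A=\rho^{1+\alpha}\begin{pmatrix}1&\epsilon\\-1&0\end{pmatrix},\qquad \mathbf f=\begin{pmatrix}b\rho\epsilon q^2-P\\0\end{pmatrix}. \tag{2.5}
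$$
The matrix $A$ has positive trace and determinant, so (2.5) is parabolic in the sense of Petrovskii. We use two standard facts about such systems [10, 15, 19].

* Smooth periodic data with $\rho_0>0$ generate a unique local smooth solution with positive density. For (1.1), see also [17].
* Suppose that, in a cylinder $Q$, the matrix $A$ is Hölder continuous and the real parts of its eigenvalues have a positive lower bound. Let $Q'$ be a smaller cylinder with the same final time. Then
$$
\|U\|_{W^{2,1}_r(Q')}\le C\big(\|\mathbf f\|_{L^r(Q)}+\|U\|_{L^r(Q)}\big),\qquad 1<r<\infty,
$$
and the corresponding interior Schauder estimates hold.

Let $[0,T)$ be the maximal interval of existence. **From now on we assume $T<\infty$ and seek a contradiction.** Constants $C,c>0$ may depend on the data, the parameters and $T$, but are uniform for $t<T$.

With $\Pi(\rho)=\int_1^\rho P(s)s^{-2}ds$, the energy identity is
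$$
\frac d{dt}\int\Big(\frac{u^2}2+\frac{\epsilon q^2}2+\Pi(\rho)\Big)+\int\rho^{1+\alpha}u_y^2=0 .
$$
By (1.2), $\Pi\ge-C(1+1/\rho)$, so $\int\Pi\ge-C$ by (2.3). Also $\partial_y\rho^{\alpha+b}=(\alpha+b)\epsilon^{1/2}q$ and $\min\rho\le1/L$. Hence
$$
\sup_{t<T}\big(\|u\|_2+\|\epsilon^{1/2}q\|_2+\|\rho\|_\infty\big)+\int_0^T\!\!\int\rho^{1+\alpha}u_y^2\le C. \tag{2.6}
$$
Since $\alpha\le1$ and $bp=1+\delta/2$, it follows that
$$
\omega\le C\epsilon\le C,\qquad \rho^{bp-\alpha}=\rho^{(1-\alpha)/2}\omega^{1/2}\le C\omega^{1/2},\qquad |P|\le C\rho,\qquad |\rho_y|+|P_y|\le C|q|. \tag{2.7}
$$

### 2.3. Regularity away from vacuum

**Lemma 2.1.** *For each $\rho_1>0$, the functions $u,q$ and each of their $y$-derivatives are bounded on the set $\{\rho\ge\rho_1\}\subset\mathbb T\times[0,T)$.*

*Proof.* By (2.1) and (2.6), $\psi=\rho^{1+b}$ satisfies $\psi_y\in L^\infty_tL^2_y$ and $\psi_t\in L^2_{t,y}$. Thus $\psi$ is uniformly Hölder continuous, with exponents $\frac12$ in $y$ and $\frac14$ in $t$.

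It suffices to consider points with $t_0\ge T/2$ and $\rho(y_0,t_0)\ge\rho_1$. There is an $\ell>0$, independent of the point, such that $\rho\ge\rho_1/2$ on $Q=I\times(t_0-\ell^2,t_0]$, where $I=(y_0-\ell,y_0+\ell)$. By (2.6), $u,q,W$ are bounded in $L^\infty_tL^2_y(Q)$, and $u_y$ is bounded in $L^2(Q)$.

Let $\chi$ be a cutoff vanishing near the parabolic boundary of $Q$. Testing (2.2) with $\chi^2W$ and using $q_y=W_y-u_y$ gives
$$
\frac d{dt}\int\chi^2W^2+c\int\chi^2W_y^2\le C\Big(1+\int_Iu_y^2+\int\chi^2q^4\Big).
$$
The last term can be absorbed, because
$$
\int\chi^2q^4\le C\|\chi q\|_\infty^2\le C\|(\chi q)_y\|_2\le C\big(1+\|\chi W_y\|_2+\|u_y\|_{L^2(I)}\big).
$$
So on a smaller cylinder $q$ is bounded in $L^\infty_tL^2_y\cap L^2_tH^1_y\subset L^6$. After subtracting a constant from $\phi$, the vector $U$ is bounded in $W_2^{2,1}$ there.

Now apply the interior estimates to (2.5) on successively smaller cylinders. Since $\mathbf f\in L^3$, we get $U\in W^{2,1}_3$, and so $U_y\in L^r$ for every finite $r$. Then $U\in W^{2,1}_4$, so $U_y$ is Hölder continuous. The Schauder estimates then bound all higher derivatives. All these bounds are independent of $(y_0,t_0)$. ∎

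Lemma 2.1 gives the following **absorption principle**. Suppose $\Phi\ge0$ is bounded on each set $\{\rho\ge\rho_1\}$. Then, for every $\eta>0$,
$$
\epsilon\,\Phi\le\eta\,\Phi+C_\eta. \tag{2.8}
$$

## 3. Two effective velocities and a positivity criterion

Fix a smooth function $a=a(\rho)\in(0,\frac14]$ such that $a(1-a)=\epsilon$ whenever $\epsilon\le\frac18$. Write $\dot a=\rho a'(\rho)$. On the range of the solution,
$$
c\epsilon\le a\le C\epsilon,\qquad a=\epsilon+O(\epsilon^2),\qquad \dot a=\delta\epsilon+O(\epsilon^2).
$$
Define
$$
w=u+(1-a)q,\qquad z=u+aq,\qquad d=w-z=(1-2a)q .
$$
Then $|d|\le|q|\le2|d|$ and $q=(1+O(\epsilon))d$.

For any smooth function $g(\rho)$, (2.1) gives $(gq)_t=-\partial_y(g\rho Du)$. Substituting $Du=Dw-(1-a)Dq+\dot aq^2$ and $Du=Dz-aDq-\dot aq^2$, respectively, we find
$$
w_t=\partial_y\Big[\rho\big(aDw+\tfrac12\dot aq^2\big)+H\Big],\qquad
z_t=\partial_y\Big[\rho\big((1-a)Dz-\tfrac12\dot aq^2\big)+H\Big], \tag{3.1}
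$$
where
$$
H=-P+\rho\Big[\big(\epsilon-a(1-a)\big)Dq+\tfrac12\big(\delta\epsilon-(1-2a)\dot a\big)q^2\Big].
$$
The last bracket vanishes where $\epsilon\le\frac18$. By Lemma 2.1 and (2.7),
$$
|H|\le C\rho,\qquad |H_y|\le C(1+|q|). \tag{3.2}
$$

For $F\in C^{1,1}_{\rm loc}(\mathbb R)$, (3.1) gives the entropy identity
$$
\frac d{dt}\int F(w)=-\int F''(w)\,\frac a\epsilon\,Dw\Big(Dw+\frac{\dot a}{2a}q^2\Big)dm+\int F'(w)H_y . \tag{3.3}
$$
For $r\ge2$ put $I_r=1+\int(|w|^r+|z|^r)$. Applying Young's inequality in (3.3) and in its analogue for $z$ gives
$$
\frac1r\frac d{dt}\int|w|^r+c\int|w|^{r-2}(Dw)^2dm\le Cr\int|w|^{r-2}q^4dm+CI_r, \tag{3.4}
$$
$$
\frac1r\frac d{dt}\int|z|^r+c\int\epsilon^{-1}|z|^{r-2}(Dz)^2dm\le Cr\int\epsilon|z|^{r-2}q^4dm+CI_r . \tag{3.5}
$$
The constants in (3.4) and (3.5) do not depend on $r$.

**Proposition 3.1.** *If $\sup_{t<T}I_r<\infty$ for every $r\ge2$, then $\inf_{\mathbb T\times[0,T)}\rho>0$.*

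*Proof.* Let $\zeta$ be either $w$ or $z$. Taking $r=2$ in (3.4) and (3.5) gives $\int_0^T\!\int(D\zeta)^2dm\,dt\le C$. Choose an integer $j$ with $j\delta\ge1+\delta$. Applying $\|\Phi\|_\infty\le\|\Phi\|_1+\|\Phi_y\|_1$ to $\Phi=(\epsilon\zeta^4)^j$, we get
$$
\|\epsilon\zeta^4\|_\infty^j\le C+C\int\big(|\zeta|^{4j-1}|D\zeta|+|q|\zeta^{4j}\big)dm\le C+C\int(D\zeta)^2dm .
$$
Thus $\Gamma(t)=\|\epsilon q^4\|_\infty$ is integrable on $(0,T)$.

By (3.4), (3.5) and Hölder's inequality, $I_r'\le Cr^2\Gamma I_r^{1-2/r}+CrI_r$. Hence
$$
\big(I_r^{2/r}\big)'\le Cr\Gamma+CI_r^{2/r}.
$$
It follows that $\|\rho_y\|_r\le C\|q\|_r\le C\sqrt r$, with $C$ independent of $r\ge2$.

For $0<\ell\le e^{-2}$, choose $r=\log(1/\ell)$. Then
$$
|\rho(y+\ell,t)-\rho(y,t)|\le C\sqrt r\,\ell^{1-1/r}\le C\ell\sqrt{\log(1/\ell)} .
$$
Taking $y$ at a minimum of $\rho(\cdot,t)$ and using (2.3), we obtain
$$
L\ge\int_0^{e^{-2}}\frac{d\ell}{\min\rho(\cdot,t)+C\ell\sqrt{\log(1/\ell)}} .
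$$
The right side tends to infinity as $\min\rho\to0$. ∎

It remains to bound each $I_r$. The argument depends on whether $p\le2$ or $p>2$.

## 4. The case $\delta\ge2$

Here $1<p\le2$, and we work with the BD velocity $W$. Define $F$ by $F(0)=F'(0)=0$ and $F''(\xi)=(1+\xi^2)^{(p-2)/2}$. Split $F''=g+f$, where
$$
g(\xi,u)=(1+\xi^2+u^2)^{(p-2)/2},\qquad f(\xi,u)=F''(\xi)-g(\xi,u).
$$
Both $g$ and $f$ take values in $[0,1]$. When arguments are omitted, they are evaluated at $(W,u)$. Put
$$
X=1+\int F(W),\qquad E=\int gK^2dm,\qquad V=\rho^bq .
$$
Since $1+F(\xi)\asymp1+|\xi|^p$ and $\|u\|_2\le C$, we have $\int(1+|u|+|q|)^p\le CX$. By (2.2) and (2.7),
$$
X'\le-\int(g+f)\,K\,DW\,dm+CX. \tag{4.1}
$$

**The term with $g$.** Since $DW=K+Du-bq^2$, Young's inequality gives
$$
gK\,DW\ge\tfrac12gK^2-b|q|^pK-(Du)^2-b^2\frac{(|q|^p-gq^2)^2}{g}. \tag{4.2}
$$
The choice of $p$ makes the second term integrate to zero. Indeed, by (2.4),
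$$
\int|q|^pK\,dm=\Big(b-\frac{1+\delta}{p+1}\Big)\int|q|^{p+2}dm=0. \tag{4.3}
$$
Write $\langle u\rangle=(1+u^2)^{1/2}$. We claim that
$$
\frac{(|q|^p-gq^2)^2}{g}\le C\langle u\rangle^2|q|^p. \tag{4.4}
$$
Note that $1+W^2+u^2\asymp\langle u\rangle^2+q^2$. If $|q|\le\langle u\rangle$, the left side of (4.4) is at most $C|q|^{2p}\langle u\rangle^{2-p}$, which suffices. If $|q|\ge\langle u\rangle$, then $g\asymp|q|^{p-2}$, and the mean value theorem gives $\big|g-|q|^{p-2}\big|\le C\langle u\rangle|q|^{p-3}$. This proves (4.4).

**The term with $f$.** Since $K=DW-Du+bq^2$,
$$
fK\,DW\ge-\tfrac14(Du)^2+bfq^2DW. \tag{4.5}
$$
Let $\Psi(W,u)=\int_u^Wf(\xi,u)(\xi-u)^2d\xi$. Then $fq^2DW=D\Psi-\Psi_uDu$. From the definition of $f$,
$$
f(\xi,u)\le\frac{u^2F''(\xi)}{1+\xi^2+u^2},\qquad |f_u(\xi,u)|\le\frac{|u|F''(\xi)}{1+\xi^2+u^2}.
$$
The integral of $F''$ over any interval of length $|q|$ is at most $C|q|^{p-1}$. Therefore
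$$
|\Psi|\le Cu^2|q|^{p-1},\qquad |\Psi_u|\le C|u||q|^{p-1}.
$$
By (2.4), and since $2p-2\le p$,
$$
\Big|\int fq^2DW\,dm\Big|\le\int(Du)^2dm+C\int u^2(1+|q|^p)\,dm. \tag{4.6}
$$

**Closing the estimate.** We have $\omega\le C\epsilon\le C\epsilon^{p/2}$, so
$$
\int\langle u\rangle^2(1+|q|^p)\,dm\le C(1+\|V\|_\infty^p).
$$
Also $DV=\rho^bK$, and $V$ vanishes at a maximum of $\rho$. By (2.7),
$$
\|V\|_\infty^p\le p\int\rho^{bp-\alpha}|q|^{p-1}|K|\le CE^{1/2}\Big(\int\frac{|q|^{2p-2}}g\Big)^{1/2}\le CE^{1/2}X^{1/2}. \tag{4.7}
$$
Combining (4.1)–(4.7) gives
$$
X'+\tfrac14E\le CX+C\int(Du)^2dm .
$$
The last term is integrable in time by (2.6). Thus $X$ is bounded and $E\in L^1(0,T)$. By (4.7), $\|V\|_\infty\in L^{2p}(0,T)\subset L^2(0,T)$.

Finally, (3.4) and (3.5) give $I_r'\le C_r(1+\|V\|_\infty^2)I_r$. Gronwall's inequality yields the following.

**Proposition 4.1.** *If $\delta\ge2$, then $\sup_{t<T}I_r<\infty$ for every $r\ge2$.*

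## 5. The case $0<\delta<2$

Now $p>2$. Fix
$$
p_0=\max\Big\{2,\ \frac p2+\frac38\Big\}<p,\qquad Y=\rho^bw .
$$
For the sheet, $p=3$ and $p_0=2$.

We first prove an unconditional estimate at the exponent $p_0$. We then bound $z$ in terms of $Y$, and $Y$ in terms of $z$. The composition of these two bounds is sublinear, which closes the argument.

### 5.1. The estimate at exponent $p_0$

In the next lemma, $w$ and $z$ are independent real variables, $d=w-z$, and $S=|w|+|z|$.

**Lemma 5.1.** *Let $s\ge2$. Put $M=3$ if $s=2$, and $M=2s$ if $s>2$. There is $\Psi\in C^1(\mathbb R^2)$ such that*
$$
\big(|w|^{s-2}d^2+\Psi_w\big)^2\le4M|w|^{s-2}\,d\,\Psi, \tag{5.1}
$$
$$
d\,\Psi\asymp d^4S^{s-2},\qquad |\Psi_z|\le Cd^2|z|^{s-2}. \tag{5.2}
$$

*Proof.* For $s=2$, take $\Psi=d^3/3$. For $s>2$, first define
$$
\Psi^0(w,z)=\int_z^w\lambda(\xi,z)|\xi|^{s-2}(\xi-z)^2d\xi,
$$
where $\lambda=s+1$ if $\xi$ lies between $0$ and $z$, and $\lambda=1$ otherwise. The factor $\lambda$ jumps only at $\xi=0$ and $\xi=z$, so $\Psi^0\in C^1$. We have
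$$
\Psi^0_w=\lambda(w,z)|w|^{s-2}d^2,\qquad |\Psi^0_z|\le Cd^2S^{s-2},
$$
$$
d\,\Psi^0\asymp d^4\int_0^1|z+td|^{s-2}t^2\,dt\asymp d^4S^{s-2}.
$$
We check (5.1) for $\Psi^0$. By the symmetry $(w,z)\mapsto(-w,-z)$ and continuity, three cases suffice.

*Case $z<w<0$.* Here $\Psi^0\ge\frac{s+1}3|w|^{s-2}d^3$. So (5.1) follows from $3(s+2)^2\le8s(s+1)$, which is equivalent to $(5s+6)(s-2)\ge0$.

In the other two cases $\lambda(w,z)=1$, and (5.1) reduces to $|w|^{s-2}d^3\le2s\Psi^0$.

*Case $0\le z<w$.* Since $z+td\ge tw$ for $0\le t\le1$, we have $\Psi^0\ge w^{s-2}d^3/(s+1)$, which suffices.

*Case $z<0<w$.* By homogeneity, take $w=1$ and $z=-\zeta$. Then
$$
\Psi^0=\frac1{s+1}+\frac{2\zeta}s+\frac{\zeta^2}{s-1}+\frac{2\zeta^{s+1}}{s(s-1)},
$$
and so
$$
2s\Psi^0-(1+\zeta)^3=(1+\zeta)(1-\zeta^2)-\frac2{s+1}+\frac{2\zeta^2+4\zeta^{s+1}}{s-1}.
$$
For $\zeta\le1$, this is at least $(1-\zeta^2)(1-\frac2{s+1})\ge0$. For $\zeta\ge1$ it is also nonnegative, because $\frac{2\zeta^2}{s-1}\ge\frac2{s+1}$ and, by Bernoulli's inequality,
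$$
\frac{4\zeta^{s+1}}{s-1}\ge4\zeta^2(\zeta-1)\ge(1+\zeta)^2(\zeta-1).
$$

It remains to improve the bound on the $z$-derivative. Take a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For small $\eta>0$, put
$$
\Psi(w,z)=\Psi^0(w,\tilde z),\qquad \tilde z=z\,\chi\Big(\frac z{\eta w}\Big),
$$
with $\tilde z=z$ when $w=0$. This changes $\Psi^0$ only in the cone $|z|\le2\eta|w|$. There $\partial_w\tilde z=O(\eta)$ and $\partial_z\tilde z=O(1)$, so
$$
\Psi=\frac{|w|^sw}{s+1}(1+O(\eta)),\qquad \Psi_w=|w|^s(1+O(\eta)),\qquad d=w(1+O(\eta)).
$$
Since $s+1<2s$, inequality (5.1) holds in the cone when $\eta$ is small. Moreover, $\Psi_z=0$ for $|z|\le\eta|w|$, while $S\le C|z|$ elsewhere. This gives (5.2). ∎

**Lemma 5.2.** *Let $G(t)=\int|w|^{p_0-2}\big((Dw)^2+q^4\big)dm$. Then*
$$
\sup_{t<T}I_{p_0}+\int_0^TG\,dt\le C .
$$

*Proof.* Apply Lemma 5.1 with $s=p_0$. The choice of $p_0$ ensures that $M<p+1$. Put
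$$
N=|w|^{s-2}(Dw)^2+d^4S^{s-2}.
$$
Use (3.3) with $F''(w)=|w|^{s-2}$, and subtract from its right side the quantity $b\int\big(D\Psi+(1+\delta)q\Psi\big)dm$, which vanishes by (2.4). Recall that $a/\epsilon=1+O(\epsilon)$, $\dot a/(2a)=b+O(\epsilon)$ and $q=(1+O(\epsilon))d$. We obtain
$$
\frac1{s(s-1)}\frac d{dt}\int|w|^s\le-\int\big(\mathcal Q+b\Psi_zDz\big)dm+C\int\epsilon N\,dm+CI_s,
$$
where
$$
\mathcal Q=|w|^{s-2}(Dw)^2+b\big(|w|^{s-2}d^2+\Psi_w\big)Dw+b^2(p+1)\,d\,\Psi .
$$
By (5.1), the absolute value of the middle term is at most $\sqrt{M/(p+1)}$ times the sum of the other two. Thus $\mathcal Q\ge cN$. By (5.2),
$$
b|\Psi_zDz|\le\tfrac c2N+C|z|^{s-2}(Dz)^2 .
$$
Add (3.5) with $r=s$, and put $\tilde N=N+\epsilon^{-1}|z|^{s-2}(Dz)^2$. This gives
$$
\frac d{dt}\int\Big(\frac{|w|^s}{s(s-1)}+\frac{|z|^s}s\Big)+c\int\tilde N\,dm\le C\int\epsilon\tilde N\,dm+CI_s .
$$
Conclude by (2.8) and Gronwall's inequality. ∎

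### 5.2. A bound for $z$ in terms of $Y$

**Lemma 5.3.** *For every $r\ge2$ there is $C_r$ such that, for all $\tau<T$,*
$$
\sup_{t\le\tau}\|z\|_r^2\le C_r\Big(1+\int_0^\tau\|Y\|_\infty^4dt\Big).
$$

*Proof.* Constants in this proof may depend on $r$. Write $dn=\rho^{1-\alpha}dy$. Test the second equation of (3.1) with $|z|^{r-2}z$, this time integrating the term $H$ by parts as well. Since $|H|\le C\rho$,
$$
\frac d{dt}\int|z|^r+c\int|z|^{r-2}(Dz)^2dn\le C\int|z|^{r-2}\big(1+\epsilon^2w^4+\epsilon^2z^4\big)dn .
$$
To treat the last term, use
$$
0=\int\partial_y\big(\rho\epsilon^2|z|^rz\big)\,dy=\int\epsilon^2\big[(1+2\delta)q|z|^rz+(r+1)|z|^rDz\big]dn .
$$
Since $q=(w-z)/(1-2a)$, we have $-q|z|^rz\ge|z|^{r+2}-2|w||z|^{r+1}$. Young's inequality therefore gives
$$
\int\epsilon^2|z|^{r+2}dn\le C\int\epsilon^2|z|^{r-2}\big(w^4+(Dz)^2\big)dn .
$$
The term containing $\epsilon^2(Dz)^2$ is absorbed using (2.8). As $\epsilon^2w^4=Y^4$, we arrive at
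$$
\frac d{dt}\int|z|^r\le C\big(1+\|Y\|_\infty^4\big)\Big(1+\int|z|^r\Big)^{1-2/r}.
$$
Integration proves the lemma. ∎

### 5.3. The estimate at the critical exponent

Put $J=2p+3$.

**Lemma 5.4.** *Suppose that $\tau<T$, $k\ge2$, and*
$$
\int_{\{|z|>k/2\}}|z|^J\,dy\le1\qquad\text{for all }t\le\tau. \tag{5.3}
$$
*Then, with $C$ independent of $k$ and $\tau$,*
$$
\int_0^\tau\|Y\|_\infty^{2p}dt\le C\Lambda^2,\qquad\text{where}\quad \Lambda=k^{2p(p-p_0)/(2p-1)} .
$$

*Proof.* All constants below are independent of $k$ and $\tau$. Define
$$
\Omega=\{y:|w|>k\},\qquad \Sigma=Dw+bwq=\rho^{-b}DY,
$$
$$
X_s=\int|w|^s,\qquad B_s=\int_\Omega|w|^{s+2}dm,\qquad E_s=\int_\Omega|w|^{s-2}\Sigma^2dm .
$$
Let $F_s(0)=F_s'(0)=0$ and $F_s''(\xi)=|\xi|^{s-2}\mathbf 1_{\{|\xi|>k\}}$. Then $F_s(\xi)\le|\xi|^s$, and $F_s(\xi)\ge c|\xi|^s$ for $|\xi|\ge2k$. Hence Lemma 5.2 gives
$$
X_s\le C\int F_s(w)+Ck^{s-p_0}\qquad(p_0\le s\le p). \tag{5.4}
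$$
On $\Omega$, either $|z|\le|w|/2$, and then $|w|\le2|q|$, or else $|z|>|w|/2>k/2$. By Lemma 5.2 and (5.3),
$$
\int_0^\tau B_{p_0}\,dt\le C. \tag{5.5}
$$
Fix $\vartheta\in(0,\frac12]$ such that $(p-p_0)/\vartheta$ is an integer. Let $s\in\{p_0+\vartheta,\,p_0+2\vartheta,\dots,p\}$.

**Step 1: a differential inequality.** On $\Omega$ put
$$
R=(k+|z|)|w|+z^2+\epsilon w^2 .
$$
Since $|q-w|\le C(|z|+\epsilon|w|)$, both $q^2$ and $wq$ equal $w^2+O(R)$. Thus
$$
\begin{aligned}
\frac a\epsilon Dw\Big(Dw+\frac{\dot a}{2a}q^2\Big)&=\Big(\frac a\epsilon\Sigma-bw^2+O(R)\Big)\big(\Sigma+O(R)\big)\\
&\ge c\Sigma^2-bw^2\Sigma-C(Rw^2+R^2).
\end{aligned}\tag{5.6}
$$
Apply (2.4) to $\Phi=\operatorname{sgn}(w)\big(|w|^{s+1}-k^{s+1}\big)_+$. Using $1+\delta=b(p+1)$, we get
$$
\begin{aligned}
\int_\Omega|w|^s\Sigma\,dm&=-b\,\frac{p-s}{s+1}\int_\Omega|w|^swq\,dm+\frac{1+\delta}{s+1}\,k^{s+1}\int_\Omega q\operatorname{sgn}(w)\,dm\\
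&\le-b\,\frac{p-s}{s+1}B_s+C\int_\Omega|w|^sR\,dm .
\end{aligned}\tag{5.7}
$$
On $\Omega$, the error terms satisfy
$$
\begin{aligned}
|w|^{s-2}(Rw^2+R^2)&\le C\big(k|w|^{s+1}+|z||w|^{s+1}+z^4|w|^{s-2}+\epsilon|w|^{s+2}\big)\\
&\le C\big(k^\vartheta|w|^{s+2-\vartheta}+|z|^J\mathbf 1_{\{|z|>k/2\}}+\epsilon|w|^{s+2}\big).
\end{aligned}\tag{5.8}
$$
The second inequality is immediate if $|z|\le k/2$ or $|z|\le|w|^{1/2}$. In the remaining case, $|z|>k/2$ and $|w|<z^2$, so the two terms containing $z$ are each at most $|z|^{2s+3}\le|z|^J$.

By (3.2) and (5.3), we also have $\int|F_s'(w)H_y|\le C(X_s+1)$. Inserting these bounds in (3.3) and using (5.4) gives
$$
\begin{aligned}
\frac d{dt}\int F_s(w)&+cE_s+b^2\frac{p-s}{s+1}B_s\\
&\le C\Big(k^\vartheta B_{s-\vartheta}+\int_\Omega\epsilon|w|^{s+2}dm+\int F_s(w)+k^{s-p_0}\Big).
\end{aligned}\tag{5.9}
$$

**Step 2: exponents below $p$.** If $s<p$, the term containing $\epsilon$ is absorbed by $B_s$, using (2.8). Starting from (5.5), induction on $s$ and Gronwall's inequality give
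$$
\sup_{t\le\tau}X_s+\int_0^\tau B_s\,dt\le Ck^{s-p_0}\qquad(s=p_0,\,p_0+\vartheta,\dots,p-\vartheta). \tag{5.10}
$$

**Step 3: a supremum bound.** By (2.7),
$$
\|Y\|_\infty^p\le\int|Y|^p+\int\big|\partial_y|Y|^p\big|\le CX_p+C\int\omega^{1/2}|w|^{p-1}|\Sigma| .
$$
The part of the last integral over $\Omega$ is at most $X_p^{1/2}E_p^{1/2}$. Outside $\Omega$,
$$
|w|^{p-1}|\Sigma|\le k^{p-p_0}\big(|w|^{p_0-1}|Dw|+b|w|^{p_0}|q|\big).
$$
By Cauchy–Schwarz, $\int\omega^{1/2}|w|^{p_0-1}|Dw|\le X_{p_0}^{1/2}G^{1/2}$. Since $\omega^{1/4}|w|^{1/2}\le C|Y|^{1/2}$, we also have
$$
\int\omega^{1/2}|w|^{p_0}|q|\le C\|Y\|_\infty^{1/2}\int\big(\omega|w|^{p_0-2}q^4\big)^{1/4}|w|^{3p_0/4}\le C\|Y\|_\infty^{1/2}G^{1/4}X_{p_0}^{3/4}.
$$
Recall that $X_{p_0}\le C$. Absorb the factor $\|Y\|_\infty^{1/2}$ by Young's inequality with exponents $2p$ and $2p/(2p-1)$. Since $k^{p-p_0}\le\Lambda$, we obtain
$$
\|Y\|_\infty^p\le C\big(X_p+X_p^{1/2}E_p^{1/2}+\Lambda(1+G)^{1/2}\big). \tag{5.11}
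$$

**Step 4: the exponent $p$.** We claim that
$$
\int\epsilon|w|^{p+2}dm\le C\int\epsilon^2|w|^{p+2}dy\le C\big(\|Y\|_\infty^p+k^{p-p_0}\big). \tag{5.12}
$$
If $p\le4$, then $\epsilon^2\le C\epsilon^{p/2}$, so the middle integral is at most $C\|Y\|_\infty^pX_2\le C\|Y\|_\infty^p$.

If $p>4$, that integral is at most
$$
\|Y\|_\infty^4X_{p-2}\le\|Y\|_\infty^p+X_{p-2}^{\,p/(p-4)} .
$$
By (5.10) and Hölder's inequality, $X_{p-2}\le Ck^{(p-2-p_0)_+}$. The inequality $p(p-2-p_0)\le(p-4)(p-p_0)$ is equivalent to $p\le2p_0$, which holds. This proves (5.12).

Now take $s=p$ in (5.9). Use (5.12), (5.11) and (5.4), and absorb $E_p^{1/2}$ by Young's inequality. This gives
$$
\frac d{dt}\int F_p(w)+cE_p\le C\Big(\int F_p(w)+k^\vartheta B_{p-\vartheta}+\Lambda(1+G)^{1/2}\Big).
$$
By (5.10), Lemma 5.2 and Gronwall's inequality,
$$
\sup_{t\le\tau}X_p+\int_0^\tau E_p\,dt\le C\Lambda .
$$
Squaring (5.11) and integrating in time proves the lemma. ∎

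### 5.4. Closing the argument

**Proposition 5.5.** *If $0<\delta<2$, then $\sup_{t<T}I_r<\infty$ for every $r\ge2$.*

*Proof.* Since $p_0>\frac p2+\frac14$, we have
$$
\gamma_0:=\frac{4(p-p_0)}{2p-1}<1 .
$$
Fix $r_0>J$ so large that $\gamma_1:=\gamma_0r_0/(r_0-J)<1$. For $\tau<T$, set
$$
Z=1+\sup_{t\le\tau}\|z\|_{r_0}<\infty,\qquad k=2Z^{r_0/(r_0-J)} .
$$
Then (5.3) holds, because its left side is at most $(k/2)^{J-r_0}Z^{r_0}=1$. Since $2p\ge4$, Lemmas 5.3 and 5.4 give
$$
Z\le C\Big(1+\int_0^\tau\|Y\|_\infty^4dt\Big)^{1/2}\le C\Lambda^{2/p}=Ck^{\gamma_0}\le CZ^{\gamma_1}.
$$
Thus $Z$ and $k$ are bounded independently of $\tau$.

Lemma 5.4 now gives $\|Y\|_\infty\in L^{2p}(0,T)$, and Lemma 5.3 gives $\sup_{t<T}\|z\|_r<\infty$ for every finite $r$. Finally,
$$
\int|w|^{r-2}q^4dm\le C\int\big(|w|^{r+2}+|z|^{r+2}\big)dm\le C\|Y\|_\infty^2\int|w|^r+C_r .
$$
So (3.4) and Gronwall's inequality bound $\|w\|_r$ as well. ∎

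## 6. Proofs of the main results

**Proof of Theorem 1.** Suppose that the maximal existence time $T$ is finite. By Proposition 4.1 or Proposition 5.5, every $I_r$ is bounded on $[0,T)$. By Proposition 3.1, $\rho$ has a positive lower bound there. Lemma 2.1 then bounds $u$, $\rho$ and all their derivatives on $\mathbb T\times[0,T)$.

The solution therefore extends smoothly to $t=T$ with positive density, and local existence continues it beyond $T$. This contradicts maximality. Uniqueness follows from local uniqueness. ∎

**Proof of Corollary 2.** Theorem 1 gives a global smooth positive solution. In the original variables it satisfies the energy and BD identities [11, 14]
$$
\frac12\frac d{dt}\int\big(hu^2+\sigma h_x^2\big)dx+\nu\int hu_x^2\,dx=0,
$$
$$
\frac12\frac d{dt}\int\Big(h\Big(u+\nu\frac{h_x}h\Big)^2+\sigma h_x^2\Big)dx+\nu\sigma\int h_{xx}^2\,dx=0 .
$$
Let $\bar h>0$ be the conserved mean of $h$, and put $f(t)=\int(h-\bar h)^2dx$.

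The first identity shows that $h$ is bounded in $H^1$ and that $f'=2\int huh_x\,dx$ is bounded, both uniformly in time. The second identity and Poincaré's inequality give $f\in L^1(0,\infty)$. Hence $f(t)\to0$, and interpolation with the $H^1$ bound gives $h\to\bar h$ uniformly.

Thus $h\ge\bar h/2$ for all large times. On the remaining compact time interval, $h$ is continuous and positive. ∎
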